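# The query complexity of adaptive source identification on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An epidemic starts at an unknown node of a known $n$-node graph and crosses each edge after an independent random delay. A time query reveals when a chosen node was infected. Lecomte, Ódor and Thiran determined how many queries are needed to find the source on a path, and asked what happens on other graphs. We determine the worst-case answer for graphs of bounded degree and delays of finite mean, up to the constant in the exponent.

For every positive delay distribution with finite mean and every graph of bounded degree, $\exp(O(\sqrt{\log n\log\log n}))$ adaptive queries suffice. For one such distribution, $\exp(\Omega(\sqrt{\log n\log\log n}))$ are necessary. Polylogarithmically many queries, which suffice for constant delays, do not suffice for any non-constant distribution with finite mean. Without adaptivity, standard distributions such as the exponential require $\Omega(n)$ queries on every graph of bounded degree, for a small enough constant failure probability.

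## 1 Introduction

Pinto, Thiran and Vetterli [15] proposed locating the source of an epidemic from the infection times of a few nodes. Each measurement is costly, so the basic question is how many are needed. Later work allowed each query to depend on the previous answers [18, 16]. In the simulations of Spinelli, Celis and Thiran [16], this reduced the number of queries sharply on all the networks tested.

Most rigorous results concern deterministic delays, where the problem is a sequential version of the metric dimension [13]. For random delays, Lecomte, Ódor and Thiran [12] solved the case of the path. With Gaussian delays of constant variance, it takes $\Theta(n)$ non-adaptive queries and $\Theta(\log\log n)$ adaptive ones. They named other graphs as their main open question and singled out cycles as the obstacle. With cycles, the route of the infection is itself random, and the answers have no tractable joint law. Subsequent work has analyzed different observation models, such as contact tracing [14] and temporal networks [3].

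Two questions therefore remain.

(i) Does adaptivity give a drastic saving on every network?

(ii) Do random delays make adaptive search substantially harder than deterministic delays?

We answer both positively for networks of bounded degree. The source can always be found with $n^{o(1)}$ queries, with no assumption on the geometry and only a first moment for the delays. We also identify the worst-case growth rate, which exceeds every power of $\log n$.

### 1.1 Related Work in Graph Search

Emamjomeh-Zadeh, Kempe and Singhal [7] find a target in any graph with about $\log_2 n$ queries, each of which returns an edge on a shortest path to it. For constant delays and maximum degree $\Delta$, this gives $O(\Delta\log n)$ time queries (see also [10]). The method needs to know the metric. Deligkas, Mertzios and Spirakis [5] showed that a linear number of direction queries can be necessary if an adversary may answer along approximately shortest paths. Our metric is unknown but random, and Theorem 4 shows that this already rules out logarithmic search.

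### 1.2 Related Work in Local Search and Routing

The source is the only local minimum of the infection time. Aldous's algorithm [1], which samples random nodes and descends from the best one, therefore finds it with $O(\sqrt{n\Delta})$ queries. This is the best earlier bound that we know for arbitrary graphs and random delays. For general functions it is nearly optimal on expanders [4].

Our algorithm applies Aldous's idea recursively, on balls of geometrically decreasing volume. Related hierarchies appear in distance oracles [17], and in the result of Fraigniaud and Giakkoupis [8] that any graph can be augmented, in the sense of Kleinberg [11], so that decentralized routing takes $2^{(\log n)^{1/2+o(1)}}$ steps. There, the underlying metric is known. To keep the recursion local in an unknown metric, we add a distance penalty to the function being minimized, as in Ekeland's variational principle [6].

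## 2 The model

Let $G=(V,E)$ be a known connected simple graph with $n\ge2$ nodes and maximum degree at most $\Delta$. Each edge $e$ has a hidden weight $w(e)$, drawn independently from a distribution $\mathcal W$ on $(0,\infty)$. This is the usual Susceptible–Infected, or first passage percolation, model. Unlike [12], we exclude negative weights.

Write $T(x,y)$ for the least weight of a path from $x$ to $y$. A source $v^*$ is infected at time $t^*$, and a query at $x$ returns
$$f(x)=t^*+T(v^*,x).$$
The weights stay fixed throughout. A *non-adaptive* algorithm selects all its queries before seeing any answer, whereas an *adaptive* one selects them in sequence. Both may be randomized.

In the lower bounds, $v^*$ is uniform on $V$, and the algorithm knows $\mathcal W$ and knows that $t^*=0$.

## 3 Results and Discussion

### 3.1 Non-Adaptive Setting

As a benchmark, we show that no graph of bounded degree is easy without adaptivity.

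**Theorem 1.** *Suppose that $\mathcal W$ has a density that is at least $\rho>0$ on some interval $[a,6a]$ with $a>0$. On every graph $G$, every non-adaptive algorithm with at most $n/(8\Delta)$ queries fails with probability at least $(a\rho)^{2\Delta}/(8\Delta)$.*

This covers the exponential, gamma and log-normal distributions.

### 3.2 Adaptive Setting

**Theorem 2.** *Let $\lambda,\mu>0$ be known numbers such that $w\sim\mathcal W$ satisfies*
$$\mathbb E\exp(-\lambda w)\le(3\Delta)^{-2}\qquad\text{and}\qquad\lambda\,\mathbb Ew\le\mu.\tag{1}$$
*There is an adaptive algorithm that, on every graph $G$, always identifies $v^*$ and with probability $1-O(1/n)$ asks at most*
$$\Delta\cdot\exp\Big(O\big(\sqrt{\log n\cdot\log(\mu\log n)}\big)\Big)$$
*queries. The implied constants are absolute. The time $t^*$ may be unknown, and $v^*$ may be chosen by an adversary who sees the weights.*

The first condition in (1) holds for all large $\lambda$, so the only assumption is a finite mean. For fixed $\mathcal W$ and $\Delta$, the bound is $\exp(O(\sqrt{\log n\log\log n}))$. For exponential weights we can take $\mu=9\Delta^2$, so the bound is $n^{o(1)}$ whenever $\Delta=n^{o(1)}$. A star shows that $\Omega(\Delta)$ queries can be necessary.

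The growth rate in Theorem 2 is optimal. Let $\mathcal W^*$ give each integer $j\ge2$ probability proportional to $(j\ln j)^{-2}$. Its mean is finite.

**Theorem 3.** *Let $\mathcal W=\mathcal W^*$. There are $c>0$ and, for all large $n$, an $n$-node graph of maximum degree 3 on which every adaptive algorithm with at most $\exp(c\sqrt{\log n\log\log n})$ queries succeeds with probability $o(1)$.*

The distribution $\mathcal W^*$ has a heavy tail. However, any randomness at all is enough to exclude a polylogarithmic bound.

**Theorem 4.** *Let $\mathcal W$ be any non-constant distribution with finite mean. There are $c>0$ and, for all large $n$, an $n$-node graph of maximum degree 3 on which every adaptive algorithm with at most $(\log n)^{c\log\log n}$ queries succeeds with probability $o(1)$.*

Cycles alone do not cause this hardness. The doubly logarithmic upper bound of [12] persists on lattices, as we show in Appendix B.

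**Theorem 5.** *Fix $d\ge2$ and a distribution $\mathcal W$ with a finite exponential moment. Let the epidemic run on $\mathbb Z^d$, with $t^*$ known and $v^*$ in a known cube of $n$ nodes. For every $\delta>0$, the source can be identified with probability at least $1-\delta$ using $O(\log\log n)+O_\delta(1)$ adaptive queries.*

## 4 Preliminaries

The first fact follows from the definition of $f$. The second collects standard Chernoff bounds.

**Fact 1.** *Every edge $xy$ satisfies $|f(x)-f(y)|\le w(xy)$. Every $x\ne v^*$ has a neighbor $p$, called its parent, with $f(x)=f(p)+w(px)$.*

**Fact 2.** *If $X$ is binomial with mean $\nu$, then $\Pr[X\le\nu/2]\le\exp(-\nu/8)$, and $\Pr[X\ge u]\le2^{-u}$ for $u\ge6\nu$.*

For $F\subseteq E$, let $d_F$ be the unweighted distance in $G-F$, and let $B_F(x,r)=\{y:d_F(x,y)\le r\}$. We say that $x$ is *earlier* than $y$ if $f(x)<f(y)$. In asymptotic statements we assume that $n$ is large.

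## 5 Proofs for the Non-Adaptive Setting

*Proof of Theorem 1.* Fix the algorithm's coins. A greedy matching has at least $n/(4\Delta)$ edges, so at least $n/(8\Delta)$ of its edges have no queried endpoint. Let $uv$ be one of them.

Consider weights with $t=w(uv)\in[a,2a]$, with the other edges at $v$ in $[4a,5a]$, and with the other edges at $u$ in $[3a,4a]$. Define $w'$ by subtracting $t$ from the other edges at $v$ and adding $t$ to the other edges at $u$. This map preserves volume and keeps all these weights in $[a,6a]$.

Compare the instances $(v^*,w)=(v,w)$ and $(u,w')$. In each, the other endpoint of $uv$ is infected at time $t$. For each edge leaving $\{u,v\}$, its weight plus the infection time of its inner endpoint is therefore the same in both instances. Hence all answers agree, and the algorithm errs on at least one of the two.

At most $2\Delta$ edges are involved and $a\rho\le1$, so integration gives
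$$\Pr[\text{error}\mid v^*=u]+\Pr[\text{error}\mid v^*=v]\ge(a\rho)^{2\Delta}.$$
Sum over the unqueried matching edges and divide by $n$. ∎

## 6 Proofs for the Adaptive Setting

### 6.1 Upper Bound

Suppose that we sample about $K\log n$ nodes of a ball and move to the earliest. Then only a $1/K$ fraction of the ball is earlier than us. After we descend by a further time $h$, the nodes within distance about $h$ should belong to this small fraction. They form a ball of much smaller volume, in which we can recurse. Each recursive call multiplies $h$ by a fixed factor, so few calls are needed.

Two things can go wrong. The search may drift out of the sampled ball, which we prevent with a distance penalty. Also, nearby nodes may be very late because they lie behind heavy edges, which we locate and delete.

Rescale time so that $\lambda=1$. Then $\mathbb Ew\le\mu$, and $\mu\ge2$ by Jensen's inequality. We may assume that $\mu\le n$, since otherwise the theorem allows us to query every node. By Markov's inequality, with probability at least $1-1/n$,
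$$\sum_{e\in E}w(e)\le n^4.\tag{2}$$

Call $F\subseteq E$ *safe for $x$* if every edge of $F$ has an endpoint later than $x$. Such a set is also safe for every node that is no later than $x$.

#### 6.1.1 Short descents

Let $\ell=\lceil3\ln n\rceil$.

> **Walk$(x)$.** Starting at $x$, repeat the following $\ell$ times, and return the final node. Query the neighbors of the current node. If none is earlier, halt the entire algorithm and output the current node. Otherwise move to the earliest neighbor.

By Fact 1, an output is always correct.

**Lemma 1.** *With probability at least $1-n^{-2}$ over $w$, the following holds for every source. Whenever Walk$(x)$ returns $y$ and $F$ is safe for $x$, we have $f(x)-f(y)\ge\ell\ge d_F(x,y)$.*

*Proof.* The walk visits no node later than $x$, so it avoids $F$. Each step decreases $f$ by at least the weight of the current node's parent edge. These $\ell$ parent edges are distinct, because their later endpoints are distinct.

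There are at most $n\Delta^{2\ell}$ choices for the walk together with these edges. By (1), any $\ell$ distinct edges have total weight below $\ell$ with probability at most $\exp(\ell)(3\Delta)^{-2\ell}$. A union bound gives failure probability at most $n\exp(-\ell)$. ∎

#### 6.1.2 Removing heavy edges

Let $\theta=16\mu$. For every $F$, fix in advance an unweighted shortest path between each connected pair of nodes of $G-F$. Given a node $y$ and an integer $r\ge1$, call $u$ *late* if $f(u)>f(y)+\theta r$.

> **Prune$(y,F,r,k)$.** Set $F'=F$. While $|B_{F'}(y,2r)|>k$, query a uniformly random node $u$ of this ball, and do the following if $u$ is late. Draw $\tau$ uniformly from $(f(y),f(y)+\theta r)$. By bisection on the fixed path from $y$ to $u$ in $G-F'$, find an edge $ab$ with $f(a)\le\tau<f(b)$, and add it to $F'$. When the loop ends, return $F'$.

If $F$ is safe for $y$, then so is $F'$.

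**Lemma 2.** *With probability $1-O(n^{-5})$ over $w$, the following holds for every source and all arguments with $r\le n^4$. Put $t=\lceil10(|F|+1)\log_2n\rceil$, and suppose that at most $k/2$ nodes of $B_F(y,2r)$ are not late. Then, except with probability $2n^{-10}$ over its coins, Prune adds fewer than $t$ edges and asks $O(t\log n)$ queries.*

*Proof.* Let $\pi_{F'}(e)$ be the fraction of nodes of $B_{F'}(y,2r)$ whose fixed path from $y$ contains $e$. This does not depend on the weights. It vanishes on $F'$, and $\sum_e\pi_{F'}(e)\le2r$.

Each round adds some edge with probability at least $1/2$. By Fact 1, it adds a given edge $e$ with probability at most $\pi_{F'}(e)w(e)/(\theta r)$. So the probability that $e$ is the next edge added is at most twice this quantity. Given $w$, the probability of adding at least $t$ edges is thus at most
$$Z(y,F,r)=\sum_{e_1,\dots,e_t}\ \prod_{j=1}^t\frac{2\,\pi_{F\cup\{e_1,\dots,e_{j-1}\}}(e_j)\,w(e_j)}{\theta r}.$$

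This expression does not involve the source or $k$. Only sequences of distinct edges contribute, so independence gives $\mathbb EZ\le(4\mu/\theta)^t=4^{-t}$. Hence $\Pr[Z>2^{-t}]\le n^{-10(|F|+1)}$. There are at most $n^{5+2j}$ triples $(y,F,r)$ with $|F|=j$. With probability $1-O(n^{-5})$, therefore, $Z\le2^{-t}\le n^{-10}$ for all triples at once.

By Fact 2, the probability that $16t$ rounds take place and add fewer than $t$ edges is at most $\exp(-t)\le n^{-10}$. Each round uses $O(\log n)$ queries. ∎

#### 6.1.3 The recursion

Set
$$M=\left\lceil\sqrt{\frac{\ln n}{\ln(\mu\ln n)}}\right\rceil,\qquad K=n^{1/M},\qquad\alpha_i=1-\frac i{2M},\qquad\kappa=2M(\theta+3).$$
The following procedure is defined for $1\le i\le M$ and $1\le R\le\infty$. A call is *valid* if $F$ is safe for $x$ and $|B_F(x,2R)|\le K^i$.

> **Descend$_i(x,F,R)$.**
>
> 1. Let $U=B_F(x,2R)$ and $\phi(u)=f(u)+\alpha_id_F(x,u)$. Query $x$ and $\lceil6K\ln n\rceil$ independent uniform nodes of $U$. Let $z$ minimize $\phi$ among these nodes.
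> 2. Set $y=\mathrm{Walk}(z)$.
> 3. While $i\ge2$ and $f(y)>f(x)-R/2$, put $r=\lfloor(f(z)-f(y))/\kappa\rfloor$ and update $y$:
>    - if $r=0$, replace $y$ by $\mathrm{Walk}(y)$;
>    - otherwise let $F'=\mathrm{Prune}(y,F,r,K^{i-1})$ and replace $y$ by $\mathrm{Descend}_{i-1}(y,F',r)$.
> 4. Return $y$.

In a valid call, with probability at least $1-n^{-3}$,
$$|\{u\in U:\phi(u)<\phi(z)\}|\le K^{i-1}/2.\tag{3}$$
This is trivial if $|U|\le K^{i-1}/2$. Otherwise, each sample has probability at least $1/(2K)$ of being among the $\lfloor K^{i-1}/2\rfloor+1$ nodes of $U$ with the smallest values of $\phi$.

Fix weights that satisfy (2) and the conclusions of Lemmas 1 and 2. A *failure* is a violation of (3) in a valid call, or an occurrence of the exceptional event for the coins in Lemma 2.

**Claim 1.** *Consider a valid call of Descend$_i(x,F,R)$. Until a failure occurs, its calls of Prune satisfy the hypotheses of Lemma 2 and its recursive calls are valid. If it returns $y$ without a failure, then*
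$$f(x)-f(y)\ge\max\{R/2,\ \alpha_id_F(x,y)\}.\tag{4}$$

*Proof.* We use induction on $i$. After step 2, write $h=f(z)-f(y)>0$. We maintain the invariant
$$\alpha_{i-1}d_F(z,y)\le h.$$
By Lemma 1, it holds initially and is preserved by Walk. A valid recursive call preserves it by (4), because $d_F\le d_{F'}$.

The invariant and the triangle inequality give
$$\phi(y)\le\phi(z)-h+\frac{\alpha_i}{\alpha_{i-1}}h\le\phi(z)-\frac h{2M}.\tag{5}$$
Since $\phi(z)\le\phi(x)=f(x)$, we obtain $\alpha_id_F(x,y)\le f(x)-f(y)$. Also $f(z)\le f(x)$, so $F$ is safe for $z$ and for every value of $y$.

Suppose that $f(y)>f(x)-R/2$. Then $d_F(x,y)\le R$ because $\alpha_i\ge1/2$, and $2r\le2h\le R$. Hence $B_F(y,2r)\subseteq U$. Any node $u$ of this ball with $f(u)\le f(y)+\theta r$ satisfies
$$\phi(u)\le\phi(y)+(\theta+2)r<\phi(z),$$
by (5) and the choice of $\kappa$. By (3), there are at most $K^{i-1}/2$ such nodes.

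If $i=1$, this is impossible, since $y$ is such a node. So (4) already holds after step 2. If $i\ge2$, the hypotheses of Lemma 2 hold, as $r\le n^4$ by (2). Prune returns a safe set with $|B_{F'}(y,2r)|\le K^{i-1}$, so the recursive call is valid. The loop ends only when $f(x)-f(y)\ge R/2$. ∎

*Proof of Theorem 2.* Run Descend$_M(x,\emptyset,\infty)$ from any node $x$. This call is valid. By (4) it cannot return without a failure, so it can only end by outputting $v^*$. We bound the work done before the first failure.

An iteration of step 3 with $r=0$ has $h<\kappa$ and increases $h$ by at least 1. Any other iteration increases $h$ by at least $r/2\ge h/(4\kappa)$. Since $h\le n^4$, each call performs $O(\kappa\log n)$ iterations. The total number of calls is therefore $(\mu\log n)^{O(M)}$.

By Lemma 2, the quantity $|F|+1$ grows by a factor $O(\log n)$ from one level of the recursion to the next. Each Prune thus costs $(\log n)^{O(M)}$ queries. Each Walk costs $O(\Delta\log n)$, and step 1 costs $O(K\log n)$. The total is at most
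$$(K+\Delta)(\mu\log n)^{O(M)}\le\Delta\exp\Big(O\big(\sqrt{\log n\log(\mu\log n)}\big)\Big).$$

We may assume that this budget, which also bounds the number of calls, is less than $n$. A failure then has probability $O(n^{-2})$. If the budget is exceeded or the top call returns, we query every node and output the earliest. ∎

### 6.2 Lower Bound

Our hard instances hide a long sequence of digits that an algorithm can only learn one at a time. The last digit names the source. The other digits record which routes the epidemic happened to take. The proof has seven steps, one per subsection.

1. We define two operations on graphs, product and wiring.
2. We formalize the hidden digits as a *code*, and show that a long code forces many queries.
3. We show that products concatenate codes. They also multiply the numbers of possible sources.
4. We show that wiring reduces the number of possible sources but keeps the code, provided one wire clearly wins a race.
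5. We determine how long the wires must be for this to happen.
6. We choose parameters for Theorem 3.
7. We choose parameters for Theorem 4.

> **Notation for this section.** We write $\Lambda=\ln n$, and $\bar w$ for the mean of $\mathcal W$. The number $N$ is a power of two, and $\Sigma=\{0,1\}^{\log_2N}$ is a group under bitwise addition. The weighted distance within a subgraph $C$ is $T_C$. A code has side information $\omega$, digits $\xi_t\in\Sigma$, length $m$, guess sets $\Gamma(x)$ and width $\gamma$.

#### 6.2.1 Gadgets

A *gadget* is a connected graph of maximum degree at most 3 with a *root* $o$ and with *ports* labelled by $\Sigma^c$, for some $c\ge1$. The root and the ports are distinct nodes of degree at most 2. Every translation of the labels must extend to an automorphism that fixes $o$.

- **Tree.** The gadget $H_0$ is the complete binary tree with $N$ leaves. The leaves are its ports.
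- **Product.** To form $A\otimes B$, take a copy $B_y$ of $B$ for each port $y$ of $A$, and join its root to $y$ by an edge. The root is that of $A$. Port $p$ of $B_y$ becomes port $(y,p)$.
- **Wiring.** Let $C$ have ports $P\times\Sigma$, where $P=\Sigma^c$ and $c\ge1$. To form $\mathrm{wire}_L(C)$, add an *arm* for each $i\in\Sigma$. Arm $i$ consists of a *fan*, which is a complete binary tree with leaves labelled by $P$, and of $|P|$ *wires*. Wire $y$ is a path of $L$ edges from leaf $y$ of the fan to port $(y,i)$ of $C$. The root is that of $C$, and the new port $i$ is the top node of the fan of arm $i$.

Translations of the leaf labels extend to automorphisms of a complete binary tree. It follows that all three constructions give gadgets. In a wiring, we choose the automorphisms so that they permute the arms.

#### 6.2.2 Codes

**Definition 1.** A *code* for a gadget consists of a random variable $\omega$, an integer $m\ge1$, guess sets $\Gamma(x)\subseteq\{1,\dots,m\}\times\Sigma$ for all nodes $x$, and digits $\xi=(\xi_1,\dots,\xi_m)$. The length $m$ and the guess sets are determined by $\omega$. Given $\omega$, the digits are independent and uniform in $\Sigma$. We require two properties.

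(a) The pair $(\omega,\xi)$ determines a port $s$ and weights $w$. The port $s$ is uniform and its last coordinate is $\xi_m$. The weights are i.i.d. with law $\mathcal W$ and independent of $s$.

(b) There are functions $a_0,a_1,\dots$ and an *error event* outside which $T(s,o)=a_0(\omega)$ and the following holds for all $x$ and all $1\le t\le m$. If
$$(u,\xi_u)\notin\Gamma(x)\quad\text{for all }u\in\{t,\dots,m\},\tag{6}$$
then $x\ne s$ and $T(s,x)=a_t(x,\omega,\xi_1,\dots,\xi_t)$.

The *error* of the code is the probability of the error event. Its *width* is $\gamma=\max_x|\Gamma(x)|$.

Informally, a query reveals at most one new digit unless it correctly guesses an unknown digit.

Every gadget with ports $\Sigma$ has a *trivial code* with $m=1$ and error 0. Let $\sigma_i$ be the automorphism for translation by $i$. Given $s$ and $w$ as in (a), set $\xi_1=s$ and $\omega=w\circ\sigma_s$. Then $\omega$ is independent of $s$ and determines $T(s,o)$. Put $\Gamma(i)=\{(1,i)\}$ for each port $i$, and $\Gamma(x)=\emptyset$ elsewhere. We use this code for $H_0$.

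**Lemma 3.** *Let $H$ be a gadget with ports $\Sigma$, at most $\sqrt n$ nodes, and a code of error $\varepsilon$. There is an $n$-node graph of maximum degree 3 on which, for all positive integers $q$ and all $\gamma_0>0$, an algorithm with fewer than $q$ queries succeeds with probability at most*
$$\varepsilon+\Pr[m<q]+\Pr[\gamma>\gamma_0]+\frac{q\gamma_0}N+\frac2{\sqrt n}.\tag{7}$$

*Proof.* First consider an algorithm that asks $q$ queries on $H$, with source $s$. Fix its coins and a value of $\omega$ with $m\ge q$ and $\gamma\le\gamma_0$. Run it while answering its $t$-th query $x_t$ with $a_t(x_t,\omega,\xi_1,\dots,\xi_t)$.

Then $x_t$ depends only on $\xi_1,\dots,\xi_{t-1}$. So (6) fails for $(x_t,t)$ with probability at most $\gamma_0/N$. If it never fails and the error event does not occur, this run coincides with the true run and never queries $s$. The first four terms of (7) therefore bound the probability of querying $s$.

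Now attach a path of $\lfloor(n-|V(H)|)/N\rfloor$ nodes to each port, and attach the remaining nodes as a path at the root. Except with probability $2/\sqrt n$, a uniform source lies on the path of a port $s$, and $s$ is then uniform.

An algorithm for this graph can be simulated on $H$. Sample the added weights and the position of the source along its path, and shift all answers by the travel time from the source to its port. Answer a query on an attached path by querying its attachment node and adding the intervening weights. This is faithful until $s$ is queried. Finally, query the port whose path contains the output. Whenever the algorithm succeeds, the simulation queries $s$ within $q$ queries. ∎

#### 6.2.3 Codes for products

**Lemma 4.** *Independent codes for $A$ and $B$ give a code for $A\otimes B$ of length $m_A+m_B$, whose error is at most the sum of their errors. Nodes of $A$ keep their guess sets. The copy in $B_y$ of a node $x$ has guess set $\Gamma_A(y)\cup\Gamma_B^+(x)$, where $+$ shifts all digit positions by $m_A$.*

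*Proof.* Let $s=(s_A,s_B)$, and list the digits of $A$ before those of $B$. Use the weights of the two codes on $A$ and on $B_{s_A}$. Give the edge joining $B_{s_A}$ to $A$ a fresh weight $\zeta$. Also sample fresh weights $w'$ for every copy $B_y$ and its joining edge, and use them for $y\ne s_A$. With $\omega=(\omega_A,\omega_B,\zeta,w')$, property (a) holds.

Outside the two error events, $\tau=T_B(s_B,o_B)+\zeta$ is a function of $\omega$. For $x\in A$ we have $T(s,x)=\tau+T_A(s_A,x)$. For $x\in B_y$ with $y\ne s_A$, the time $T(s,x)$ is $T(s,y)$ plus a quantity determined by $w'$.

If $t\le m_A$, property (b) now follows from the code of $A$, because (6) forces $y\ne s_A$ when $x\in B_y$. If $t>m_A$, then $s_A$ and all weights outside $B_{s_A}$ are known. This determines the times outside $B_{s_A}$, and the code of $B$ handles the nodes inside it. ∎

#### 6.2.4 Codes for wirings

Fix $D>0$. We call the weights on $\mathrm{wire}_L(C)$ *typical* if:

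- $T_C(p,o)\le D$ for every port $p$ of $C$;
- every path from the top of a fan to one of its leaves has weight at most $D$;
- every wire has weight greater than $D$.

A wire is *fast* if its weight exceeds that of the lightest wire in its arm by at most $4D$. An arm is *clear* if it has exactly one fast wire.

**Lemma 5.** *Let $C$ have a code of error $\varepsilon$. Then $\mathrm{wire}_L(C)$ has a code of error at most $\varepsilon+\Pr[\text{weights not typical}]$, of the following form. Independently of the code of $C$, sample independent weightings $w^*$ and $w^i$, $i\in\Sigma$, of an arm. Let $S_i\subseteq P$ be the set of fast wires of $w^i$.*

*If $w^*$ is not clear, the length and guess sets are those of the trivial code. If $w^*$ is clear, then $m=m_C$, the nodes of $C$ keep their guess sets, and a new node $x$ in arm $i$ has*
$$\Gamma(x)=\{(m,i)\}\cup\bigcup_{y\in S(x)}\Gamma_C(y,i).\tag{8}$$
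*Here $S(x)=S_i$ if $x$ is in the fan, and $S(x)=S_i\cup\{y\}$ if $x$ is interior to wire $y$.*

*Proof.* Let the code of $C$ produce the port $s_C=(Y,I)$ and weights $w_C$. Take the new port $I$ as $s$. Use $w_C$ on $C$ and $w^i$ on each arm $i\ne I$. Let $y^*$ be a lightest wire of $w^*$. On arm $I$, use $w^*$ translated by $Y+y^*$, so that wire $Y$ is lightest.

This translation is uniform and independent of $I$, $w_C$, $w^*$ and all the $w^i$. Hence the resulting weights $w$ are i.i.d. and independent of $s$.

If $w^*$ is not clear, let $\omega$ record only this fact and $w\circ\sigma_s$, and proceed as in the trivial code. The variable $w\circ\sigma_s$ is independent of $s$ and determines whether the source's arm is clear. So $\xi_1=s$ is still uniform given $\omega$.

If $w^*$ is clear, let $\omega=(\omega_C,w^*,(w^i)_{i\in\Sigma})$ and keep the digits of $C$. We verify (b) for typical weights, outside the error event of $C$.

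The ends of any wire are also joined through the fan, the lightest wire of that arm, and $C$. This route weighs at most $4D$ more than the lightest wire. So a shortest path can traverse a whole wire only if that wire is fast.

A shortest path from $s$ to a node of $C$ therefore enters $C$ at $(Y,I)$, at a time $\tau$ determined by $w^*$. It does not leave $C$ again. Indeed, an excursion would traverse two wires, of total weight above $2D$, between ports at $T_C$-distance at most $2D$. Thus
$$T(s,x)=\tau+T_C(s_C,x)\qquad\text{for all }x\in C.\tag{9}$$
This proves (b) for the nodes of $C$, including the statement about the root.

Let $x$ be a new node in arm $i$ that satisfies (6). Since $(m,i)\in\Gamma(x)$ and $\xi_m=I$, we have $i\ne I$. So $x\ne s$, and arm $i$ carries the weights $w^i$. A shortest path from $s$ to $x$ last leaves $C$ at a port $(y,i)$ with $y\in S(x)$. Hence $T(s,x)$ is a function of $w^i$ and the times at these ports. By (8), (9) and the code of $C$, those times are functions of $\omega,\xi_1,\dots,\xi_t$. ∎

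Every code below is assembled by Lemmas 4 and 5 from independent copies of the code of $H_0$. Let $\bar m$ be the number of copies used. Then $m\le\bar m$. The assembly involves fewer than $\bar m$ applications of Lemma 5, because each is applied to a product.

#### 6.2.5 Few wires are fast

We prove the following estimate in Appendix A.

**Lemma 6.** *Suppose that $\Pr[w\le x]\ge p$ and $\Pr[w\ge x+a]\ge p$, where $a,p>0$. Let $k\ge3$, $g>0$, $0<\eta\le1$ and*
$$L\ge\frac{128\,(2g/a+32\ln k)^2\ln k}{p\,\eta^2}.$$
*Let $W_1,\dots,W_k$ be independent sums of $L$ independent weights, and let $S=\{y:W_y\le\min_zW_z+g\}$. Then*
$$\Pr[|S|\ge2]\le\eta+1/k,\qquad\Pr[|S|>18u]\le2\exp(-u)\quad\text{for }1\le u<k.$$

For a general non-constant distribution, a gap $g$ calls for wires of length about $g^2$. For $\mathcal W^*$, a length nearly linear in $g$ is enough. This accounts for the difference between Theorems 3 and 4.

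#### 6.2.6 Proof of Theorem 3

Set
$$M=\Big\lfloor\tfrac14\sqrt{\Lambda/\ln\Lambda}\Big\rfloor,\qquad b=\lceil\Lambda^{1/4}\rceil,\qquad\eta=\Lambda^{-4},\qquad\Lambda^{4M}\le N<2\Lambda^{4M}.$$
For $0\le l<M$, build $H_{l+1}$ from $H_l$ by
$$A_1=H_l,\qquad A_r=\mathrm{wire}(A_{r-1}\otimes H_l)\quad(2\le r\le b),\qquad H_{l+1}=A_b.$$
All these gadgets have ports $\Sigma$, and $H_l$ has $\bar m=b^l$.

Number the $M(b-1)$ wiring operations in this construction in order. The $j$-th uses wire length $L_j$ and parameter $D_j$, where
$$L_0=N^6,\qquad L_j=\lceil\Lambda^{14}\rceil L_{j-1},\qquad D_j=9\bar wL_{j-1}.$$

**Size.** Every $L_j$ is at most $N^6\exp(O(Mb\ln\Lambda))=n^{o(1)}$. Hence $|V(H_{l+1})|\le bN|V(H_l)|+n^{o(1)}$, and
$$|V(H_M)|\le\Lambda^{5M^2}n^{o(1)}\le n^{5/16+o(1)}\le\sqrt n.$$

**Error.** From any port, walk towards the root, taking the lightest wire whenever the route enters an arm. In the gadget made by the $j$-th wiring, this route has at most $2L_j$ wire edges. This follows by induction from $L_j+4L_{j-1}\le2L_j$.

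In the product $C$ to which the $j$-th wiring is applied, the route thus has at most $4L_{j-1}$ wire edges. It meets at most $b^M$ arms, and has at most $b^M(2\log_2N+1)\le N$ other edges.

Each arm is unexamined when the route reaches it. By Markov's inequality and independence, its lightest wire has average edge weight at most $2\bar w$, except with probability $2^{-N}$. The route depends only on wire weights. So its other edges weigh at most $\bar wN^6$ in total, except with probability $N^{-5}$. When these bounds hold, the route weighs at most $D_j$.

Likewise, each top-to-leaf path in a new fan weighs at most $D_j$, except with probability $N^{-5}$. Every new wire weighs at least $L_j>D_j$. A union bound over $N^2$ ports and $N^2$ fan paths shows that the weights are typical with probability at least $1-1/N$. The code of $H_M$ therefore has error at most $b^M/N=o(1)$.

**Length.** Apply Lemma 6 with $k=N$ and $x=a=g=4D_j$. For $\mathcal W^*$ we can take $p=\Omega(1/(g\Lambda^2))$, since $g\le n$. The required wire length is $O(g\Lambda^{13})$, which is less than $L_j$. So the set $S$ of fast wires of an arm satisfies
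$$\Pr[|S|\ge2]\le2\eta,\qquad\Pr[|S|>18\Lambda]\le2/n.\tag{10}$$

Products add lengths, and a wiring loses at most $2\eta\bar m$ in expected length. By induction, the gadget made by the $j$-th wiring has $\mathbb E[\bar m-m]\le2\eta j\,\bar m$. For $H_M$, Markov's inequality gives
$$\Pr[m<b^M/2]\le4\eta Mb=o(1).$$

**Width.** Some arms other than the source's may have several fast wires. We show that this enlarges the guess sets only slightly.

**Claim 2.** *Let $\gamma_*$ be the largest width among the $b$ codes of $H_l$ used in the code of $H_{l+1}$. Except with probability $3bN/n$, the code of $H_{l+1}$ has width at most $\Lambda^3\gamma_*$.*

*Proof.* Let $S_{r,i}$ be the set $S_i$ sampled in Lemma 5 when forming $A_r$. These sets are independent. On the pairs $(r,i)\in\{1,\dots,b\}\times\Sigma$, draw an arc from $(r,i)$ to $(r-1,y)$ whenever $r\ge2$ and $y\in S_{r,i}$. Let $R$ be the largest number of pairs reachable from one pair, itself included.

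By Lemmas 4 and 5, the guess set of port $i$ of $A_r$ is contained in the union of the guess sets of the ports $y\in S_{r,i}$ of $A_{r-1}$ and of one further set of size at most $\gamma_*+1$. Unrolling this, each reachable pair contributes one set. So the guess set of a port has size at most $R(\gamma_*+1)$.

Every other guess set is contained either in the union of two port sets, or in a port set together with at most $\gamma_*$ further elements. The width is therefore at most $2R(\gamma_*+1)\le4R\gamma_*$.

By (10), all $|S_{r,i}|$ are at most $18\Lambda$, except with probability $2bN/n$. Fix a starting pair, and expose the sets of the pairs reachable from it one at a time. Call a pair a *fork* if its set has at least two elements. Under the size bound, as long as at most $\Lambda$ forks have appeared, at most $b(1+18\Lambda^2)=o(\Lambda^3)$ pairs have been discovered.

So reaching more than $\Lambda^3/4$ pairs requires more than $\Lambda$ forks among the first $\lfloor\Lambda^3/4\rfloor$ exposures. By (10), this has probability at most $(2\eta\Lambda^3/4)^\Lambda\le1/n$. A union bound over the $bN$ starting pairs gives $R\le\Lambda^3/4$ with the stated probability. ∎

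The code of $H_M$ involves fewer than $b^M$ instances of Claim 2. Its width is thus at most $\gamma_0=\Lambda^{3M}$, except with probability $n^{-1+o(1)}$.

Apply Lemma 3 with $q=\lfloor b^M/2\rfloor$. Since $q\gamma_0/N\le(b/\Lambda)^M$, every term of (7) is $o(1)$. Finally, $\ln q=(1/16+o(1))\sqrt{\Lambda\ln\Lambda}$. ∎

#### 6.2.7 Proof of Theorem 4

Since $\mathcal W$ is not constant, we can fix constants $x,a,p$ as in Lemma 6. Set
$$b=\lceil\Lambda^{1/3}\rceil,\qquad M=\lfloor\tfrac13\log_2\Lambda\rfloor,\qquad q=b^M,\qquad q^3\le N<2q^3.$$
For $1\le j\le M$, let $C_j$ be the product of $b$ copies of $H_{j-1}$, and let $H_j=\mathrm{wire}_{L_j}(C_j)$. The parameters are now
$$L_0=N,\qquad L_j=N^{2b+11}L_{j-1}^2,\qquad D_j=\bar wN^{b+3}L_{j-1}.$$

**Size.** We have $\ln L_M=O(2^Mb\ln N)=O(\Lambda^{2/3}\ln^2\Lambda)$. Also $|V(H_j)|\le2N^b(|V(H_{j-1})|+L_j)$. So $H_M$ has $n^{o(1)}$ nodes.

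**Error.** By induction, each port of $H_j$ is within $2L_j$ edges of the root. Each port of $C_j$ is therefore within $NL_{j-1}$ edges of the root, and the new fans have depth at most $NL_{j-1}$. By Markov's inequality, each of these $2N^b$ paths weighs more than $D_j$ with probability at most $N^{-b-2}$.

By Fact 2, each new wire weighs at least $apL_j/2>D_j$, except with probability $\exp(-pL_j/8)$. The weights are thus typical with probability at least $1-1/N$. The code of $H_M$ has $\bar m=q$, so its error is at most $q/N=o(1)$.

**Length and width.** Apply Lemma 6 with $k=N^{b-1}$, $g=4D_j$ and $\eta=N^{-2}$. The required length is $O(D_j^2N^4\ln k)$, which is less than $L_j$. So all of the at most $q(N+1)$ sampled arms are clear, except with probability $O(q/N)$. On this event $m=q$.

On the same event, the guess set of a port receives at most one element from each copy of $H_0$ and each application of Lemma 5. It therefore has size at most $2q$. By induction, using Lemma 4 and (8), the guess set of any node has size at most twice this count. Hence $\gamma\le4q$.

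With $\gamma_0=4q$, every term of (7) is $o(1)$. Finally, $\ln q=\Theta((\ln\ln n)^2)$. ∎

## 7 Conclusion and Future Work

Over graphs of bounded degree and delay distributions of finite mean, the worst-case adaptive query complexity of source identification is $\exp(\Theta(\sqrt{\log n\log\log n}))$. For standard distributions and small failure probability, adaptivity reduces a linear number of queries to a subpolynomial one on every such graph.

Our matching lower bound uses a particular heavy-tailed distribution. For a fixed light-tailed one, such as the exponential, we only place the worst case between $(\log n)^{\Omega(\log\log n)}$ and the bound of Theorem 2. Closing this gap is the natural next problem. We also do not prove a lower bound matching Theorem 5. Finally, it would be useful to know how much of Theorem 2 survives when infection times are reported with errors.

## Appendix A. Proof of Lemma 6

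Let $W$ be a sum of $L$ independent weights. We first show that for every real $t$,
$$\Pr[W\le t+g]\le(1+\eta)\Pr[W<t]+k^{-3}.\tag{11}$$

Let $J_-=(0,x]$ and $J_+=[x+a,\infty)$, with probabilities $p_-,p_+\ge p$. Put
$$\nu=2g/a+32\ln k,\qquad\delta=\nu/L,\qquad r=16\ln k/\eta.$$
The assumption on $L$ gives $r\delta/p\le1$ and $2rL\delta^2/p\le\eta/4$.

Independently replace each summand that lies in $J_+$, with probability $\delta/p_+$, by a fresh weight conditioned to lie in $J_-$. Let $W'$ be the new sum. The number of replacements is binomial with mean $\nu$, and each lowers the sum by at least $a$. By Fact 2, $W'<W-g$ except with probability $k^{-4}$. Hence
$$\Pr[W\le t+g]\le\Pr[W'<t]+k^{-4}.$$

A new summand has density $1+\psi$ with respect to $\mathcal W$, where $\psi=\delta/p_-$ on $J_-$, $\psi=-\delta/p_+$ on $J_+$, and $\psi=0$ elsewhere. We have $\mathbb E\psi=0$, $\mathbb E\psi^2\le2\delta^2/p$ and $|r\psi|\le1$. Therefore
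$$\mathbb E(1+\psi)^r\le\mathbb E[1+r\psi+r^2\psi^2]\le\exp(2r^2\delta^2/p).$$
Hölder's inequality on the product space, together with $k^{4/r}=\exp(\eta/4)$, now gives
$$\Pr[W'<t]\le\exp(\eta/4)\Pr[W<t]^{1-1/r}\le\exp(\eta/2)\big(\Pr[W<t]+k^{-4}\big).$$
Since $\exp(\eta/2)\le1+\eta\le2$ and $k\ge3$, this proves (11).

Order the indices by their values $W_y$, breaking ties by index. For $y\ne z$, let $E_{yz}$ be the event that $y$ comes first among the indices other than $z$. If $|S|\ge2$, then some pair satisfies both $E_{yz}$ and $W_y\le W_z\le W_y+g$. Conditioning on all sums except $W_z$ and using (11), this has probability at most
$$\eta\Pr[E_{yz},\ W_z<W_y]+k^{-3}.$$
The events in this expression are disjoint for different pairs, since each says that $z$ is first and $y$ is second. Summing over pairs proves the first bound.

For the second bound, choose $t$ with $\Pr[W<t]\le u/k\le\Pr[W\le t]$. The minimum exceeds $t$ with probability at most $\exp(-u)$. By (11), the number of sums that are at most $t+g$ is binomial with mean at most $3u$. By Fact 2, it exceeds $18u$ with probability at most $\exp(-u)$. ∎

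## Appendix B. Proof of Theorem 5

We follow the iterative refinement of [12]. Take $t^*=0$. For positive i.i.d. weights on $\mathbb Z^d$ with a finite exponential moment, the results of Kesten [9] and Alexander [2] give a norm $\|\cdot\|$ and a constant $C$ such that, almost surely,
$$\big|T(0,x)-\|x\|\big|\le C\|x\|^{1/2}\ln\|x\|$$
for all but finitely many $x$. Hence there is $r_0=r_0(\delta)$ such that, with probability at least $1-\delta$,
$$\big|f(q)-\|q-v^*\|\big|\le\|q-v^*\|^{2/3}\qquad\text{whenever }\|q-v^*\|\ge r_0.$$
Assume this event. Enlarge $r_0$ so that $r_0\ge23^{12}$ and every point of $\mathbb R^d$ is within $r_0$ of a node. Fix a finite $1/10$-net $\mathcal U$ of the unit sphere of the norm.

Suppose we know that $\|v^*-x\|\le r$, where $r\ge r_0$. For each $u\in\mathcal U$, query a node $q_u$ within distance $r$ of $x+20ru$. Call a node $y$ with $\|y-x\|\le r$ a *candidate* if
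$$\big|f(q_u)-\|q_u-y\|\big|\le8r^{2/3}\qquad\text{for all }u\in\mathcal U.$$
The source is a candidate, because $18r\le\|q_u-v^*\|\le22r$.

Let $y,y'$ be candidates with $t=\|y-y'\|>0$. Choose $u\in\mathcal U$ within $1/10$ of $(y-y')/t$, and put $z=q_u-y$. Since $\|z-20ru\|\le2r$, the unit vector $z/\|z\|$ is within $1/5$ of $u$. The triangle inequality gives
$$\|q_u-y'\|=\|z+(y-y')\|\ge\Big\|z+\frac{tz}{\|z\|}\Big\|-0.3\,t=\|q_u-y\|+0.7\,t.$$
Thus $0.7\,t\le16r^{2/3}$, so $t\le23r^{2/3}\le r^{3/4}$.

Recentering at any candidate therefore replaces $r$ by $r^{3/4}$, at a cost of $|\mathcal U|=O(1)$ queries. After $O(\log\log n)$ rounds, $r<r_0$. We then query the $O_\delta(1)$ remaining nodes and output the one with answer 0. ∎
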